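\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\eu}{\mathcal{E}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\sq}{^{\otimes 2}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Mirrored simplices and the norm of the Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bucher and Monod that the Euler class of flat oriented vector bundles of even rank $n$ has norm $2^{-n}$. The lower bound comes from explicit simplices in the space of positive definite matrices, each face of which is fixed by a reflection. All coboundaries, bounded or not, cancel between such a simplex and its mirror image, so that no bounded cohomology is needed.
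\end{abstract}
\maketitle

\section{Introduction}

A class $\beta$ in the continuous real cohomology of a Lie group has many representing cocycles, and Gromov's \textbf{norm}
$$\|\beta\|=\inf\big\{\|f\|_\infty : f \text{ represents } \beta\big\}$$
measures how small they can be~\cite{Gromov}. When $\beta$ is a characteristic class, an upper bound for $\|\beta\|$ restricts the characteristic numbers of all flat bundles at once, the model being Milnor's inequality over surfaces~\cite{Milnor}. The purpose of this note is to give a short proof of the following result.

\begin{thmintro}[Bucher--Monod~\cite{BM}]\label{thm:norm}
For every even $n\geq 2$, the Euler class $\eu\in\hh^n(\GL_n^+(\RR),\RR)$ has norm $\|\eu\|=2^{-n}$.
\end{thmintro}

Here $\eu$ is the continuous class which becomes the real Euler class of flat bundles once the group is made discrete. It is a standard fact that this passage is injective and preserves the norm (see Lemma~\ref{lem:transfer}), so the theorem holds for the discrete group too.

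\medskip

The inequality $\|\eu\|\leq 2^{-n}$ is due to Ivanov and Turaev~\cite{IT}. Building on work of Sullivan~\cite{Sullivan} and Smillie~\cite{Smillie}, they represented $\eu$ by a cocycle $E$ with $|E|\leq 2^{-n}$. The difficulty is to show that no coboundary added to $E$ improves this bound.

Bucher and Monod do so in bounded cohomology. Using~\cite{Monod}, they prove that $\eu$ has a unique antisymmetric bounded lift. They represent this lift by a cocycle defined at every tuple of complete flags, compare measurable and pointwise cochains by means of amenable actions and a lattice, and find a tuple of flags at which equivariant coboundaries vanish. The later accounts~\cite[\S13.5]{Frigerio} and~\cite{ANP} refer to~\cite{BM} for the lower bound, and we know of no other proof for $n>2$.

\medskip

We work instead in the space $X$ of positive definite symmetric $n\times n$ matrices, on which $E$ is naturally defined. Stabilisers are compact there, so any continuous cochain of the group can be moved to $X$ by integration.

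\begin{defn*}
A simplex $Q=(Q_0,\ldots,Q_n)\in X^{n+1}$ is \textbf{mirrored} if for each $i$ some element of $\GL_n(\RR)$ with negative determinant fixes all $Q_j$ with $j\neq i$.
\end{defn*}

The lower bound results from two observations.

\smallskip
\textbf{(i)}~\emph{If $Q$ is mirrored, then $\|\eu\|\geq|E(Q)|$.}

\smallskip
\textbf{(ii)}~\emph{There are mirrored simplices with $|E(Q)|$ arbitrarily close to $2^{-n}$.}

\medskip

The mechanism behind~(i) is well known from hyperbolic geometry. Subtracting from a simplex its mirror image is part of the Gromov--Thurston computation of simplicial volume~\cite[Chap.~6]{Thurston}, and Bucher, Burger and Iozzi use the corresponding argument on cochains to obtain the norm of the volume class~\cite{BBI}. In hyperbolic $n$-space, any $n$ points are fixed by a reflection. In $X$ this fails for $n>2$, and the new point is~(ii). We take vectors $v_0,\ldots,v_n$ spanning $\RR^n$ with sum zero, indexed modulo $n+1$, and let $t>0$ tend to zero in
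$$Q_j(t)=\sum_{k=0}^n t^k\,v_{j+k}\,v_{j+k}\tp .$$
This formula was suggested by the cyclic tuple of flags of Bucher and Monod: it moves their configuration from the boundary into $X$, and deforms their reflections along with it (Remark~\ref{rem:flags}).

\medskip

Theorem~\ref{thm:norm} is proved in Sections~\ref{sec:cocycle} and~\ref{sec:mirror}. To keep the note self-contained, Section~\ref{sec:flat} recalls why $E$ represents $\eu$. The other results of~\cite{BM}, namely the uniqueness of the antisymmetric bounded lift and the existence of a two-valued cocycle, are neither used nor reproved.

\section{Notation and conventions}\label{sec:notation}

We fix an even integer $n\geq2$ and write $G=\GL_n(\RR)$ and $G^+=\GL_n^+(\RR)$. For $g\in G$, set $\epsilon(g)=\sign\det g$. The group $G$ acts on symmetric matrices by $g\cdot A=gAg\tp$, and diagonally on tuples. For a column vector $v$ we abbreviate $v\sq=vv\tp$, so that $g\cdot v\sq=(gv)\sq$. The closure $\overline X$ of $X$ consists of the positive semi-definite matrices; recall that $A\mapsto\sqrt A$ is continuous on $\overline X$.

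A \textbf{$q$-cochain} is a continuous function $(G^+)^{q+1}\to\RR$ invariant under left translation by $G^+$. The differential $d$ is the alternating sum over the omission of one variable. The map $g\mapsto gg\tp$ identifies $G^+/\SO(n)$ with $X$. We thus regard continuous $G^+$-invariant functions on $X^{q+1}$ as cochains, and call them \textbf{cochains on $X$}. Integration against the Haar probability measure,
\begin{equation}\label{eq:average}
\overline c(g_0,\ldots,g_q)=\int_{\SO(n)^{q+1}}c(g_0k_0,\ldots,g_qk_q)\,dk_0\cdots dk_q,
\end{equation}
turns any cochain $c$ into a cochain on $X$. This operation commutes with $d$, does not increase the sup-norm, and leaves cochains on $X$ unchanged.

\section{The Ivanov--Turaev cocycle on positive matrices}\label{sec:cocycle}

Call a tuple $w=(w_0,\ldots,w_n)$ of vectors in $\RR^n$ \textbf{generic} if any $n$ of them form a basis. Sullivan's function is
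$$S(w)=\begin{cases}
\sign\det(w_1,\ldots,w_n)&\text{if $w$ is generic and its convex hull contains $0$,}\\
0&\text{otherwise.}
\end{cases}$$
It satisfies $S(gw)=\epsilon(g)S(w)$ for $g\in G$. Let $B\subset\RR^n$ be the unit ball with normalised Lebesgue measure. For $Q\in\overline X^{\,n+1}$, set
$$E(Q)=\int_{B^{n+1}}S\big(\sqrt{Q_0}\,u_0,\ldots,\sqrt{Q_n}\,u_n\big)\,du .$$
Every $g\in G$ can be written $\sqrt{gg\tp}\,k$ with $k$ orthogonal. Hence, for $g_0,\ldots,g_n\in G$,
\begin{equation}\label{eq:IT}
E(g_0g_0\tp,\ldots,g_ng_n\tp)=\int_{B^{n+1}}S(g_0u_0,\ldots,g_nu_n)\,du,
\end{equation}
which is the formula of Ivanov and Turaev. It shows that
\begin{equation}\label{eq:equiv}
E(g\cdot Q)=\epsilon(g)E(Q)\qquad(g\in G,\ Q\in X^{n+1}).
\end{equation}

\begin{lem}\label{lem:E}
The function $E$ is continuous on $X^{n+1}$ and $|E|\leq2^{-n}$. Moreover, if $(v_0,\ldots,v_n)$ is generic, then $|E(Q)|\to2^{-n}$ as $Q\to(v_0\sq,\ldots,v_n\sq)$.
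\end{lem}

\begin{proof}
Since $B$ is symmetric, we may replace $S$ in the definition of $E$ by Smillie's average
$$S'(w)=2^{-(n+1)}\sum_{\sigma\in\{\pm1\}^{n+1}}S(\sigma_0w_0,\ldots,\sigma_nw_n),$$
which is unchanged when the $w_j$ are multiplied by non-zero scalars. Up to scaling, a generic tuple $w$ satisfies exactly one linear relation, with the non-zero coefficients $(-1)^j\det(w_0,\ldots,\widehat{w_j},\ldots,w_n)$. Its convex hull contains $0$ if and only if these all have the same sign. Thus $S$ and $S'$ are locally constant on the open set of generic tuples, and on this set exactly two opposite choices of $\sigma$ contribute to $S'$. Their contributions are equal because $n$ is even. Therefore $|S'|=2^{-n}$ on generic tuples, while $S'=0$ elsewhere. This gives $|E|\leq 2^{-n}$.

By dominated convergence, $E$ is continuous at every $Q\in\overline X^{\,n+1}$ for which the tuple $(\sqrt{Q_j}\,u_j)_j$ is generic for almost all $u$. This holds when $Q\in X^{n+1}$. It also holds when $Q_j=v_j\sq$, since then $\sqrt{Q_j}\,u_j=\langle u_j,v_j\rangle v_j/|v_j|$ is almost surely a non-zero multiple of $v_j$. In the latter case $E(Q)=S'(v_0,\ldots,v_n)=\pm2^{-n}$.
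\end{proof}

In particular $E$ is a cochain on $X$. The only topological input that we need is the following; a proof is recalled in Section~\ref{sec:flat}.

\begin{prop}[Ivanov--Turaev~\cite{IT}]\label{prop:IT}
The cochain $E$ is a cocycle representing $\eu$.
\end{prop}

\section{Cancellation of coboundaries}\label{sec:mirror}

We begin with observation~(i).

\begin{lem}\label{lem:cancel}
If $Q\in X^{n+1}$ is mirrored, then $\|\eu\|\geq|E(Q)|$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:IT}, any representative of $\eu$ has the form $f=E+db$, where $b$ is a possibly unbounded $(n-1)$-cochain. Applying~\eqref{eq:average} gives $\overline f=E+d\overline b$ on $X^{n+1}$.

Fix $\tau\in G$ with $\det\tau<0$. For each $i$, let $r_i\in G$ have negative determinant and fix all $Q_j$ with $j\neq i$. Then $\tau r_i$ lies in $G^+$ and carries the face $(Q_j)_{j\neq i}$ of $Q$ to the face $(\tau\cdot Q_j)_{j\neq i}$ of $\tau\cdot Q$. So $\overline b$ takes the same value on these two faces, and $d\overline b(Q)=d\overline b(\tau\cdot Q)$. With~\eqref{eq:equiv}, we obtain
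\[
2\|f\|_\infty\geq\big|\overline f(Q)-\overline f(\tau\cdot Q)\big|=\big|E(Q)-E(\tau\cdot Q)\big|=2|E(Q)|.\qedhere
\]
\end{proof}

Let now $v_1,\ldots,v_n$ be the standard basis of $\RR^n$ and $v_0=-(v_1+\cdots+v_n)$. This is a generic tuple, whose indices we read modulo $n+1$. For $t>0$, the matrices
$$Q_j(t)=v_j\sq+t\,v_{j+1}\sq+\cdots+t^n\,v_{j+n}\sq\qquad(0\leq j\leq n)$$
are positive definite.

\begin{lem}\label{lem:mirror}
The simplex $Q(t)=(Q_0(t),\ldots,Q_n(t))$ is mirrored for every $t>0$.
\end{lem}

\begin{proof}
Fix $i$, and let $H$ be the hyperplane spanned by the $n-1$ vectors $v_m$ with $m\neq i-1,i$. Set
$$y=v_{i-1}+v_i,\qquad z=v_{i-1}-t\,v_i=y-(1+t)v_i.$$
We have $y\in H$ because $v_0+\cdots+v_n=0$. As $v_i\notin H$, it follows that $z\notin H$. Let $r_i$ be the linear reflection which is the identity on $H$ and sends $z$ to $-z$. It has determinant $-1$ and fixes $y\sq$, $z\sq$ and all $v_m\sq$ with $m\neq i-1,i$. Hence it also fixes
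$$v_{i-1}\sq+t\,v_i\sq=\frac{t\,y\sq+z\sq}{1+t}.$$
If $j\neq i$, then $i\equiv j+k$ for some $1\leq k\leq n$. The vectors $v_{i-1}$ and $v_i$ therefore occur in consecutive terms of $Q_j(t)$, which add up to $t^{k-1}(v_{i-1}\sq+t\,v_i\sq)$. The other terms are multiples of the $v_m\sq$ with $m\neq i-1,i$. Thus $r_i$ fixes $Q_j(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Proposition~\ref{prop:IT} and Lemmas~\ref{lem:E}, \ref{lem:cancel} and~\ref{lem:mirror} give
$$|E(Q(t))|\leq\|\eu\|\leq\|E\|_\infty\leq2^{-n}\qquad(t>0).$$
As $t\to0$ we have $Q_j(t)\to v_j\sq$, so the left-hand side tends to $2^{-n}$ by Lemma~\ref{lem:E}.
\end{proof}

\begin{rem}\label{rem:flags}
At $t=0$, the reflection $r_i$ fixes $H$ and negates $v_{i-1}$. It is then the matrix used in~\cite[Lemma~5.1]{BM} to fix, for all $j\neq i$, the complete flag spanned successively by $v_j,v_{j+1},\ldots,v_{j+n-1}$. The stabiliser of a flag is amenable but not compact, and an invariant mean on it applies only to bounded functions. Keeping $t>0$ is what allows us to average an unbounded primitive $b$. The limit is taken only after $b$ has dropped out.
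\end{rem}

\section{Relation to flat bundles and to the discrete group}\label{sec:flat}

This section contains two known facts with their usual proofs. The first is Proposition~\ref{prop:IT}, which is obtained by averaging Sullivan's piecewise affine sections; compare~\cite{Sullivan,IT} and~\cite[Chap.~13]{Frigerio}. We use the description of the Euler class as an obstruction~\cite[\S12]{MS}: if a section of an oriented rank $n$ bundle over a simplicial complex has no zero on the $(n-1)$-skeleton, then its degrees on the boundaries of the $n$-simplices form a cocycle representing the Euler class.

\begin{proof}[Proof of Proposition~\ref{prop:IT}]
Let $V$ be a flat oriented rank $n$ bundle over a finite simplicial complex $L$ with ordered vertex set $L^0$. Choose a positive frame $g_x\colon\RR^n\to V_x$ at each $x\in L^0$. Over a $q$-simplex, a flat oriented trivialisation turns the frames at its vertices into an element of $(G^+)^{q+1}$, well defined up to left translation. Evaluation on these elements realises, on cochains, the pull-back by the classifying map of $V$.

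For $u\in B^{L^0}$, let $s_u$ be the section with $s_u(x)=g_xu_x$ which is affine on each simplex in a flat trivialisation. For almost every $u$, its values at the vertices of any simplex of dimension at most $n-1$ are linearly independent. Then $s_u$ has no zero on the $(n-1)$-skeleton and yields a cocycle $c_u$ representing the Euler class of $V$.

Consider an $n$-simplex with vertex values $w=(w_0,\ldots,w_n)$, a generic tuple. If $0$ is not in the convex hull of $w$, then $c_u$ vanishes on this simplex. Otherwise $w_0=-\sum_{j\geq1}a_jw_j$ with $a_j>0$, and the value of $c_u$ is the sign of
$$\det(w_1-w_0,\ldots,w_n-w_0)=(1+a_1+\cdots+a_n)\det(w_1,\ldots,w_n).$$
In both cases the value is $S(w)$. By~\eqref{eq:IT}, the pull-back of $E$ to $L$ is therefore $\int c_u\,du$. This is a convex combination of finitely many cocycles representing the real Euler class of $V$, hence is itself such a cocycle.

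Taking for $L$ an $(n+1)$-simplex with arbitrary frames, we find $dE=0$. Finally, a real cohomology class of the classifying space of the discrete group $G^+$ is determined by its pull-backs to finite simplicial complexes. Thus $E$ represents $\eu$.
\end{proof}

The second fact is the comparison with the discrete group $(G^+)^\delta$ that was mentioned after the statement of Theorem~\ref{thm:norm}. It is proved by transfer.

\begin{lem}\label{lem:transfer}
The map $\hh^n(G^+,\RR)\to\hh^n((G^+)^\delta,\RR)$ is injective and preserves the norm.
\end{lem}

\begin{proof}
The map does not increase the norm. Let $c$ be a continuous $n$-cocycle and $f=c+db$, where $b$ is invariant but need not be continuous. It suffices to represent the continuous class of $c$ by a cocycle of sup-norm at most $\|f\|_\infty$; injectivity is the case $f=0$.

The group $G^+\cong\SL_n(\RR)\times\RR$ contains a cocompact lattice $\Gamma$~\cite{Borel}. Choose a compactly supported continuous function $\varphi\geq0$ on $G^+$ with $\sum_{\gamma\in\Gamma}\varphi(\gamma\inv g)=1$ for all $g$. The formal convex combination $\mu(g)=\sum_\gamma\varphi(\gamma\inv g)\,\gamma$ is $\Gamma$-equivariant in $g$, and the sum is locally finite. Extend functions multilinearly to such combinations, write $\mu^*$ for the substitution of $\mu(g_j)$ for each variable $g_j$, and set
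$$h(g_0,\ldots,g_{n-1})=\sum_{i=0}^{n-1}(-1)^i\,c\big(g_0,\ldots,g_i,\mu(g_i),\ldots,\mu(g_{n-1})\big).$$
Since $dc=0$, the prism formula gives $dh=\mu^*c-c$. Hence $\mu^*f=c+d(h+\mu^*b)$. Here $\mu^*f$, $h$ and $\mu^*b$ are continuous and $\Gamma$-invariant, and $\|\mu^*f\|_\infty\leq\|f\|_\infty$. Averaging the left translates of this identity against the invariant probability measure on the compact space $\Gamma\backslash G^+$ gives the required representative.
\end{proof}

\end{document}
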